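\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmupper}{Theorem \ref{thm.upper}}
\newtheorem*{thmmain}{Theorem \ref{thm.main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\ra}{\rightarrow}
\newcommand{\sse}{\subseteq}
\DeclareMathOperator{\col}{col}

\title{Exact Ramsey numbers for the ordinal $\omega_1\cdot\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E02, 05D10, 05C55, 05C63, 03E50}

\begin{document}

\begin{abstract}
Assuming the Continuum Hypothesis, we determine the least ordinal $\delta$ such that
$\delta\ra(\om_1\cdot\om,m_1,\dots,m_k)^2$, for all finite $k\ge1$ and all finite $m_1,\dots,m_k\ge 2$.
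Let $n=1+\sum_i(\lfloor m_i/2\rfloor-1)$.
The answer is $\om_1^n\cdot\om$ if every $m_i$ is even, and $\om_1^{n+1}$ otherwise.
The upper bounds are theorems of ZFC.
They hold for every regular uncountable cardinal in place of $\om_1$, and for arbitrary finite $m_i$-colorable graphs in place of cliques.
This extends the theorems of Erd\H{o}s--Hajnal and Baumgartner--Hajnal on $\om_1^2$ to all clique sizes and all finite numbers of colors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec.intro}

The study of unbalanced partition relations begins with the following theorem.

\begin{thm}[Erd\H{o}s--Dushnik--Miller \cite{DM41}]
Every graph on an infinite cardinal $\kappa$ has an independent set of size $\kappa$ or an infinite clique.
\end{thm}

Much less is true when one prescribes the order type of the independent set.
For ordinals $\delta,\beta$ and finite graphs $G_1,\dots,G_k$, write
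\[
\delta\ra(\beta,G_1,\dots,G_k)^2
\]
if every coloring $c:[\delta]^2\ra\{0,1,\dots,k\}$ has a $0$-homogeneous set of order type $\beta$, or has, for some $i\ge1$, a copy of $G_i$ all of whose edges have color $i$.
The integer $m$ stands for the complete graph $K_m$.
The least $\delta$ satisfying the relation is the \emph{Ramsey number} $r(\beta,G_1,\dots,G_k)$.
All arithmetic is ordinal arithmetic.
See \cite{HL10} for a survey.

Erd\H{o}s and Rado \cite{ER67} showed that for finite $j$ and $m$, the number $r(\om_1\cdot j,m)$ is below $\om_1\cdot\om$.
At the goal $\om_1\cdot\om$ the situation changes.
Erd\H{o}s and Hajnal \cite{EH70,EH71} proved that $\om_1^2\ra(\om_1\cdot\om,3)^2$, and that the Continuum Hypothesis (CH) implies $\om_1\cdot\om\not\ra(\om_1\cdot\om,3)^2$.
Baumgartner and Hajnal \cite{BH87} proved that
\[
\om_1^2\ra(\om_1\cdot\om,3,3)^2,
\qquad\text{while CH implies}\qquad
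\om_1^2\not\ra(\om_1\cdot\om,4)^2 .
\]
From these two facts they derived Folkman's theorem \cite{Folkman70} that some finite $K_4$-free graph has a monochromatic triangle in every $2$-coloring of its edges.
In the other direction, Baumgartner \cite{Baumgartner89} showed that $\mathrm{MA}_{\aleph_1}$ implies $\om_1\cdot\om\ra(\om_1\cdot\om,m)^2$ for all finite $m$.

These results leave open how large a resource is needed, in ZFC or under CH, for larger cliques and for more colors.
The instance which asks whether $\om_1^2$ suffices for any number of triangle colors is Problem 1171 in the list \cite{Bloom}.
This paper solves the problem for all clique sizes and all finite numbers of colors.
Given $k\ge1$ and integers $m_1,\dots,m_k\ge2$, let
\begin{equation}\label{eq.n}
n(m_1,\dots,m_k)=1+\sum_{i=1}^k\Bigl(\Bigl\lfloor \frac{m_i}{2}\Bigr\rfloor-1\Bigr).
\end{equation}

\begin{thmmain}
Assume {\rm CH}. Let $m_1,\dots,m_k\ge2$ and $n=n(m_1,\dots,m_k)$. Then
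\[
r(\om_1\cdot\om,m_1,\dots,m_k)=
\begin{cases}
\om_1^{n}\cdot\om & \text{if every $m_i$ is even},\\
\om_1^{n+1} & \text{otherwise}.
\end{cases}
\]
\end{thmmain}

For one color, this says that $r(\om_1\cdot\om,2p)=\om_1^p\cdot\om$ and $r(\om_1\cdot\om,2p+1)=\om_1^{p+1}$.
Some further values under CH are
\[
r(\om_1\cdot\om,3,\dots,3)=\om_1^2,\qquad
r(\om_1\cdot\om,3,\dots,3,4)=\om_1^3,\qquad
r(\om_1\cdot\om,4,4)=\om_1^3\cdot\om,
\]
where each list contains at least one $3$ in the first two formulas.
Thus each color asking for $K_4$ raises the exponent by one, while triangle colors after the first cost nothing.

The upper bounds need no assumption beyond ZFC, and they depend only on chromatic numbers.

\begin{thmupper}
Let $\kappa$ be a regular uncountable cardinal, let $m_1,\dots,m_k\ge2$, and let $n=n(m_1,\dots,m_k)$.
For $1\le i\le k$, let $G_i$ be a finite $m_i$-colorable graph.
Then
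\[
\kappa^{n+1}\ra(\kappa\cdot\om,G_1,\dots,G_k)^2 .
\]
If every $m_i$ is even, then $\kappa^{n}\cdot\om\ra(\kappa\cdot\om,G_1,\dots,G_k)^2$.
\end{thmupper}

For a single clique the upper bounds are within reach of the methods of Erd\H{o}s and Hajnal, and they may be known to experts.
The difficulty lies in handling several colors at once.
A color can be eliminated from a configuration in two ways.
One can thin the configuration until the color disappears, or one can pass into a common neighborhood in that color.
The second operation changes which colors are available for the next step.
Lemma \ref{lem.witness} overcomes this by maximizing the number of colors that finite sets of vertices can be made to use on any countable family of sets.
At the maximum, the available colors no longer change, and the two operations can be combined.

The paper is organized as follows.
Section \ref{sec.background} fixes notation and gives a criterion for finding a $0$-homogeneous set.
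Sections \ref{sec.one} and \ref{sec.two} prove the two reduction steps behind the upper bounds.
Section \ref{sec.CH} constructs the colorings for the lower bounds.
The main theorems are proved in Section \ref{sec.main}.

\section{Background}\label{sec.background}

\subsection{Finite powers of a regular cardinal}

Throughout, $\kappa$ is a regular uncountable cardinal.
For sets of ordinals, $X<Y$ means that every member of $X$ is below every member of $Y$.
The following fact is standard.

\begin{fact}\label{fact.ideal}
Let $1\le n<\om$. If a set of order type $\kappa^n$ is the union of fewer than $\kappa$ sets, then one of them has order type $\kappa^n$.
\end{fact}

\begin{proof}
For $n=1$ this is the regularity of $\kappa$.
A set of type $\kappa^{n+1}$ consists of $\kappa$ consecutive intervals of type $\kappa^n$.
By induction, each interval meets one of the given sets in a set of type $\kappa^n$.
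By regularity, the same set serves for $\kappa$ many intervals.
\end{proof}

\subsection{Blocks and ladders}

\begin{conv}\label{conv}
In the rest of this section and in Sections \ref{sec.one} and \ref{sec.two}, we fix integers $n,k,s\ge1$, a set $V$ of ordinals, and a coloring $c:[V]^2\ra\{0,1,\dots,k\}$.
The word \emph{color} refers to a member of $\{1,\dots,k\}$.
For $v\in V$ and $A\sse V$, let
\[
N_i(v)=\{u\in V\setminus\{v\}: c(\{u,v\})=i\},\qquad N_i(A)=\bigcap_{v\in A}N_i(v),
\]
with $N_i(\emptyset)=V$. Note that $A\cap N_i(A)=\emptyset$.
\end{conv}

\begin{defn}
A \emph{block} is a subset of $V$ of order type $\kappa^n$.
A vertex $v$ \emph{$i$-sees} a block $X$ if $X\cap N_i(v)$ is a block.

A \emph{ladder} is a sequence $X_0<X_1<\cdots$ of $\om$ many blocks.
Its \emph{vertices} are the members of $\bigcup_jX_j$.
A \emph{refinement} of a ladder is obtained by passing to an infinite subsequence and replacing each term by a block contained in it.
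A ladder is \emph{$i$-null} if none of its vertices $i$-sees any of its terms.
\end{defn}

A vertex which does not $i$-see $X$ does not $i$-see any block contained in $X$.
In particular, refinements of $i$-null ladders are $i$-null.

\begin{lem}\label{lem.null}
If some ladder is $i$-null for every color $i$, then there is a $0$-homogeneous set of order type $\kappa\cdot\om$.
\end{lem}

\begin{proof}
Let $\langle X_j:j<\om\rangle$ be the ladder.
Choose $x_{\xi,j}\in X_j$ by recursion on the lexicographic order of $\kappa\times\om$.
At stage $(\xi,j)$, fewer than $\kappa$ vertices have been chosen.
For each such vertex $v$ and each color $i$, the set $X_j\cap N_i(v)$ is not a block.
By Fact \ref{fact.ideal}, we can choose a new vertex $x_{\xi,j}\in X_j$ outside all these sets.
The resulting set is $0$-homogeneous and has $\kappa$ many members in each $X_j$.
Hence its order type is at least $\kappa\cdot\om$.
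\end{proof}

\section{Reduction along a ladder}\label{sec.one}

This section shows that a resource of type $\kappa^n\cdot\om$ can be exchanged for a resource of type $\kappa^n$ together with one side of a complete multipartite graph.

\begin{lem}\label{lem.shrink}
Let $i$ be a color and let $U$ be the set of vertices of a ladder.
Then either there is an $A\in[U]^s$ such that $U\cap N_i(A)$ contains a block, or the ladder has an $i$-null refinement.
\end{lem}

\begin{proof}
Let $\langle X_j:j<\om\rangle$ be the ladder, and suppose that the first alternative fails.
Then every $A\sse U$ for which $X_j\cap N_i(A)$ is a block has fewer than $s$ members.
For each $j$, choose such a set $A_j$ of the largest possible size, and let
\[
X_j'=\bigl(X_j\cap N_i(A_j)\bigr)\setminus\bigcup_{l<\om}A_l .
\]
Only countably many vertices were removed, so $X'_j$ is a block.
If a vertex $v$ of the ladder $\langle X'_l:l<\om\rangle$ were to $i$-see $X_j'$, then $A_j\cup\{v\}$ would contradict the choice of $A_j$.
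\end{proof}

\begin{prop}\label{prop.one}
Suppose that $V$ has order type $\kappa^n\cdot\om$ and has no $0$-homogeneous subset of type $\kappa\cdot\om$.
Then there are a color $i$ and an $A\in[V]^s$ such that $N_i(A)$ contains a block.
\end{prop}

\begin{proof}
The set $V$ is the union of a ladder.
If the conclusion fails, then $k$ applications of Lemma \ref{lem.shrink} give a refinement which is null for every color.
This contradicts Lemma \ref{lem.null}.
\end{proof}

\section{Reduction of the exponent}\label{sec.two}

We now show that lowering the exponent by one yields two sides of a complete multipartite graph, both in the same color.
The next lemma is the main step.
It produces a ladder for which each color is either absent in the downward direction or joins the whole ladder to $s$ fixed vertices.
The use of a point outside an elementary submodel to keep sets large is standard; see \cite{BHT93}.

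\begin{lem}\label{lem.witness}
Suppose that $V$ has order type $\kappa^{n+1}$.
Then there are a ladder $\langle X_j:j<\om\rangle$, a set $S$ of colors, and sets $Z_i\in[V]^s$ for $i\in S$, such that:
\begin{enumerate}
\item if $i\in S$, then $X_j\sse N_i(Z_i)$ for all $j$;
\item if $i$ is a color not in $S$ and $j<l$, then no vertex of $X_l$ $i$-sees $X_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a subset of $V$ \emph{large} if it has order type $\kappa^{n+1}$.
For large $W$, let $\mathcal B(W)$ be the set of blocks which are contained in $W$ and bounded in $V$.
This set is nonempty.
For a finite set $a\sse V$ and a block $X$, let
\[
C(a,X)=\{i\in\{1,\dots,k\}:\text{some $z\in a$ $i$-sees $X$}\}.
\]
This set can only grow when $a$ or $X$ is enlarged.

Call a large set $W$ \emph{$r$-colorful} if, for every countable $\mathcal X\sse\mathcal B(W)$ and every countable $D\sse V$, there is a finite $a\sse V\setminus D$ such that
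\[
|C(a,X)|\ge r\quad\text{for all }X\in\mathcal X .
\]
The set $V$ is $0$-colorful, and no large set is $(k+1)$-colorful.
Let $r$ be the greatest integer for which an $r$-colorful large set exists, and fix such a set $W$.

Let $\theta$ be a sufficiently large regular cardinal, and let $M\prec H(\theta)$ be countable with $\kappa,V,c,W\in M$.
Suppose that $W'\in M$ is a large subset of $W$.
Then $W'$ is not $(r+1)$-colorful.
By elementarity, this is witnessed by some $\mathcal X,D\in M$.
These sets are countable, so they are subsets of $M$.
Therefore:
\begin{itemize}
\item[$(*)$] For every large $W'\sse W$ in $M$ and every finite $a\sse V\setminus M$, there is an $X\in\mathcal B(W')\cap M$ with $|C(a,X)|\le r$.
\end{itemize}

\smallskip\noindent\textbf{Step 1: choosing a finite set outside $M$.}
By Fact \ref{fact.ideal}, there is a $y\in W$ which belongs to no non-large subset of $V$ lying in $M$.
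In particular, $y\notin M$, and $y$ is above every member of $\mathcal B(W)\cap M$.

Let $t=rs$ and $\mathcal X_0=\mathcal B(W)\cap M$.
For $1\le l\le t$, we define a finite set $b_l$ and a countable family $\mathcal X_l\sse\mathcal B(W)$.
Since $W$ is $r$-colorful, we can choose a finite set $b_l\sse V$, disjoint from $M\cup b_1\cup\dots\cup b_{l-1}$, such that
\begin{equation}\label{eq.lower}
|C(b_l,X)|\ge r\quad\text{for all }X\in\mathcal X_{l-1}.
\end{equation}
Let $\mathcal X_l$ consist of all blocks of the form $X\cap N_i(z)$, where $X\in\mathcal X_{l-1}$, $z\in b_l$, and $i$ is a color.
Finally, let
\[
a=\{y\}\cup b_1\cup\dots\cup b_t .
\]

\smallskip\noindent\textbf{Step 2: building the ladder.}
We define large sets $W_j\in M$ containing $y$, starting with $W_0=W$.
Given $W_j$, use $(*)$ to choose $Y_j\in\mathcal B(W_j)\cap M$ such that $S_j=C(a,Y_j)$ has at most $r$ members.
Let
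\[
W_{j+1}=\bigl\{v\in W_j: Y_j<\{v\}\text{ and }C(\{v\},Y_j)\sse S_j\bigr\}.
\]
As $S_j$ is a finite set of integers, $W_{j+1}\in M$.
As $y\in a$, we have $y\in W_{j+1}$.
Hence $W_{j+1}$ is large, by the choice of $y$.

The sets $Y_j$ form a ladder.
Passing to a subsequence, we may assume that all $S_j$ are equal to one set $S$.
This ladder satisfies (2), and so does each of its refinements.
If $r=0$, then $S=\emptyset$ and we are done.
Assume that $r\ge1$.
Then $|S|=r$, by (\ref{eq.lower}) with $l=1$.

\smallskip\noindent\textbf{Step 3: finding the sets $Z_i$.}
Let $i_1,\dots,i_t$ list each member of $S$ exactly $s$ times.
Fix $j$.
We define blocks $Y_j^l\in\mathcal X_l$ contained in $Y_j$, starting with $Y_j^0=Y_j$.
Given $Y_j^{l-1}$, we have
\[
C(b_l,Y_j^{l-1})\sse C(a,Y_j)=S .
\]
By (\ref{eq.lower}), the left side has at least $r=|S|$ members, so it equals $S$.
Hence some $z_j^l\in b_l$ $i_l$-sees $Y_j^{l-1}$.
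Let $Y_j^l=Y_j^{l-1}\cap N_{i_l}(z_j^l)$.

The tuple $(z_j^1,\dots,z_j^t)$ belongs to the finite set $b_1\times\dots\times b_t$.
So it takes the same value $(z^1,\dots,z^t)$ for infinitely many $j$.
Let $\langle X_j:j<\om\rangle$ enumerate the blocks $Y_j^t$ for these indices, and let $Z_i=\{z^l:i_l=i\}$ for $i\in S$.
The sets $b_l$ are pairwise disjoint, so $|Z_i|=s$.
Thus (1) holds.
\end{proof}

\begin{prop}\label{prop.two}
Suppose that $V$ has order type $\kappa^{n+1}$ and has no $0$-homogeneous subset of type $\kappa\cdot\om$.
Then there are a color $i$ and sets $A,Z\in[V]^s$ such that $A\sse N_i(Z)$ and $N_i(A\cup Z)$ contains a block.
\end{prop}

\begin{proof}
Suppose not.
Take a ladder, a set $S$, and sets $Z_i$ for $i\in S$, as in Lemma \ref{lem.witness}.
We refine the ladder in three steps.
Each step preserves what the earlier ones achieved.

\smallskip\noindent\textbf{Step 1: later terms.}
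Choose a refinement of the ladder, and sets $Z_i\sse V$ of size at most $s$ for the colors $i\notin S$, such that all vertices of the refinement lie in each $N_i(Z_i)$.
Make this choice so that $\sum_{i\notin S}|Z_i|$ is as large as possible.
Call a color $i$ \emph{saturated} if $|Z_i|=s$.
All members of $S$ are saturated.

Write $\langle X_j:j<\om\rangle$ for the present ladder.
Let $v$ be one of its vertices and let $i$ be unsaturated.
Note that $v\notin Z_i$.
If $v$ were to $i$-see infinitely many terms, we could intersect those terms with $N_i(v)$ and add $v$ to $Z_i$, contrary to maximality.
Hence there is an $f(v)<\om$ such that $v$ does not $i$-see $X_l$ for any $l\ge f(v)$ and any unsaturated $i$.

By Fact \ref{fact.ideal}, we can shrink each term so that $f$ is constant on it.
We then pass to a subsequence in which no vertex $i$-sees a later term, for any unsaturated $i$.
By Lemma \ref{lem.witness}(2), no vertex $i$-sees an earlier term in such a color either.

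\smallskip\noindent\textbf{Step 2: a vertex and its own term.}
We claim that every block $X$ contains a block $X'$ such that no $v\in X'$ sees $X'$ in any color.
Otherwise, starting with $X^0=X$, we can choose vertices $v_l\in X^{l-1}$ and colors $i_l$, for $1\le l\le 2sk$, so that each
\[
X^l=X^{l-1}\cap N_{i_l}(v_l)
\]
is a block.
Some color $i$ occurs at least $2s$ times among the $i_l$.
The corresponding vertices form an $i$-homogeneous set, and the block $X^{2sk}$ lies in their common $i$-neighborhood.
This gives sets $A$ and $Z$ as in the proposition, contrary to assumption.

Apply the claim to each term.
The ladder is now $i$-null for every unsaturated color $i$.

\smallskip\noindent\textbf{Step 3: saturated colors.}
Let $i$ be saturated.
The set $U$ of vertices of the ladder is contained in $N_i(Z_i)$.
If $A\in[U]^s$ and $U\cap N_i(A)$ contains a block, then $A$ and $Z_i$ are as in the proposition.
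So Lemma \ref{lem.shrink} provides an $i$-null refinement.
Do this for each saturated color in turn.

The final ladder is null for every color, which contradicts Lemma \ref{lem.null}.
\end{proof}

\section{Colorings from the Continuum Hypothesis}\label{sec.CH}

\subsection{Graphs on a single level}

Graphs satisfying (2) and (3) of the next lemma were constructed by Erd\H{o}s and Hajnal \cite{EH71} for $I=\om$, and by Baumgartner and Hajnal \cite{BH87} for $I=\om_1$.
The diagonalization goes back to Hajnal \cite{Hajnal71}.
We include a proof because we also need (1).
It is this property that makes clique sizes add, rather than multiply, when the graphs are superposed.

\begin{lem}\label{lem.graph}
Assume {\rm CH}. Let $I$ be $\om$ or $\om_1$, and let $V$ be the union of disjoint sets $V_\alpha$, $\alpha\in I$, each of size $\aleph_1$.
Then there is a graph $\Gamma$ on $V$ with the following properties.
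\begin{enumerate}
\item No edge lies inside a set $V_\alpha$. If $\alpha<\beta$, then each vertex of $V_\alpha$ has at most one neighbor in $V_\beta$.
\item Every set which has uncountable intersection with infinitely many $V_\alpha$ contains an edge.
\item $\Gamma$ is $K_3$-free if $I=\om$, and $K_4$-free if $I=\om_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $V$ with $\om_1$, and write $\col(x)=\alpha$ when $x\in V_\alpha$.
By CH, let $\langle T_\eta:\eta<\om_1\rangle$ list all countable subsets of $V$ which have infinite intersection with infinitely many $V_\alpha$.
For each $\gamma<\om_1$, fix an injection $e_\gamma:\gamma\ra\om$.
For a nonempty finite $B\sse I$, define a finite set $F(B)\supseteq B$ as follows.
If $I=\om$, let $F(B)=\{0,\dots,\max B\}$.
If $I=\om_1$, let
\[
F(B)=B\cup\bigcup_{\substack{\beta,\gamma\in B\\ \beta<\gamma}}\{\alpha<\gamma:e_\gamma(\alpha)\le e_\gamma(\beta)\}.
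\]

By recursion on $x<\om_1$, we define a set $N^+(x)\sse x$ on which $\col$ is one-to-one and takes only values above $\col(x)$.
Let $\mathcal T_x$ consist of those $T_\eta$ such that $\eta<x$, $T_\eta\sse x$, and $\col(y)>\col(x)$ for all $y\in T_\eta$.
If $\mathcal T_x=\emptyset$, let $N^+(x)=\emptyset$.
Otherwise, list $\mathcal T_x$ as $\langle T^j:j<\om\rangle$, with repetitions allowed.
Choose $y_j\in T^j$ successively so that
\begin{enumerate}
\item[(a)] $\col(y_j)\notin F\bigl(\{\col(x)\}\cup\{\col(y_l):l<j\}\bigr)$;
\item[(b)] $y_j\notin N^+(y_l)$ for all $l<j$.
\end{enumerate}
This is possible.
Indeed, $T^j\cap V_\beta$ is infinite for some $\beta$ outside the finite set in (a), and each $N^+(y_l)$ has at most one member in $V_\beta$.
Let $N^+(x)=\{y_j:j<\om\}$.
The edges of $\Gamma$ are the pairs $\{x,y\}$ with $y\in N^+(x)$.
Property (1) is immediate.

For (2), suppose that $H\cap V_{\alpha_j}$ is uncountable for $\alpha_0<\alpha_1<\cdots$.
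Choose a countably infinite subset of $H\cap V_{\alpha_j}$ for each $j\ge1$.
The union of these sets is some $T_\eta$.
Any sufficiently large $x\in H\cap V_{\alpha_0}$ has $T_\eta\in\mathcal T_x$, and so has a neighbor in $T_\eta\sse H$.

For (3), we use the following consequence of (b).
If $u,w\in N^+(x)$ and $w\in N^+(u)$, then $w$ was chosen before $u$ in the construction of $N^+(x)$.
Consider a clique $x_0>x_1>\cdots$, and let $\alpha_j=\col(x_j)$.
Then $x_l\in N^+(x_j)$ and $\alpha_j<\alpha_l$ whenever $j<l$.

Suppose that $I=\om$ and the clique has three vertices.
In the construction of $N^+(x_0)$, the vertex $x_2$ was chosen before $x_1$.
Then (a) gives $\alpha_1>\alpha_2$, a contradiction.

Suppose that $I=\om_1$ and the clique has four vertices.
In the construction of $N^+(x_0)$, both $x_2$ and $x_3$ were chosen before $x_1$.
So (a) gives $e_{\alpha_3}(\alpha_1)>e_{\alpha_3}(\alpha_2)$.
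In the construction of $N^+(x_1)$, the vertex $x_3$ was chosen before $x_2$.
So (a) gives $e_{\alpha_3}(\alpha_2)>e_{\alpha_3}(\alpha_1)$, a contradiction.
\end{proof}

\subsection{Superposing the levels}

\begin{prop}\label{prop.lower}
Assume {\rm CH}. Let $m_1,\dots,m_k\ge2$, let $n=n(m_1,\dots,m_k)$, and let $1\le\beta<\om_1$.
If $\beta$ is finite or some $m_i$ is odd, then
\[
\om_1^n\cdot\beta\not\ra(\om_1\cdot\om,m_1,\dots,m_k)^2 .
\]
\end{prop}

\begin{proof}
Let $V$ be the set of tuples $(\xi_0,\xi_1,\dots,\xi_n)$ with $\xi_0<\beta$ and $\xi_1,\dots,\xi_n<\om_1$.
Ordered lexicographically, $V$ has type $\om_1^n\cdot\beta$.
A \emph{node of level $\ell$}, for $0\le\ell\le n$, is the set of all members of $V$ with a prescribed initial segment of length $\ell$.
Every node has size $\aleph_1$, and nodes of level $n$ have order type $\om_1$.
A node of level $\ell<n$ is partitioned into consecutive nodes of level $\ell+1$, its \emph{children}.

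We assign levels to colors.
By (\ref{eq.n}), the levels $1,\dots,n-1$ can be distributed so that color $i$ receives exactly $\lfloor m_i/2\rfloor-1$ of them.
If $\beta$ is infinite, assign level $0$ to one color $i$ for which $m_i$ is odd.
If $\beta$ is finite, leave level $0$ unassigned.
Let $w(0)=1$, and let $w(\ell)=2$ for $1\le\ell<n$.
Then for every color $i$,
\begin{equation}\label{eq.weight}
\sum\{w(\ell):\ell\text{ is assigned to }i\}\le m_i-2 .
\end{equation}

Let $P$ be a node whose level $\ell$ is assigned to a color $i$.
Enumerate its children in order type $\om$ if $\ell=0$, and in order type $\om_1$ otherwise.
Let $\Gamma_P$ be the graph on $P$ given by Lemma \ref{lem.graph} for this enumeration.
Cliques of $\Gamma_P$ have at most $w(\ell)+1$ vertices.
Give the edges of $\Gamma_P$ color $i$.
An edge of $\Gamma_P$ joins distinct children of $P$, so no pair is colored twice.
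Give all remaining pairs color $0$.

\smallskip\noindent\textbf{There is no $K_{m_i}$ in color $i$.}
We show, by downward induction on $\ell$, that a finite $i$-homogeneous set $K$ contained in a node $P$ of level $\ell$ satisfies
\[
|K|\le 1+\sum\{w(\ell'):\ell'\ge\ell\text{ and $\ell'$ is assigned to }i\}.
\]
If $\ell=n$, then all pairs from $P$ have color $0$, so $|K|\le 1$.
Let $\ell<n$.
If $K$ lies in one child of $P$, the induction hypothesis applies directly.

Otherwise, $\ell$ is assigned to $i$, and any two members of $K$ in distinct children are adjacent in $\Gamma_P$.
Hence $K$ meets at most $w(\ell)+1$ children.
Let $Q$ be the first of these in the enumeration used for $\Gamma_P$.
By Lemma \ref{lem.graph}(1), applied to a vertex of $K\cap Q$, each of the other children contains just one member of $K$.
Thus $|K|\le|K\cap Q|+w(\ell)$, which completes the induction.
Taking $\ell=0$ and using (\ref{eq.weight}), we obtain $|K|\le m_i-1$.

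\smallskip\noindent\textbf{There is no $0$-homogeneous set of type $\om_1\cdot\om$.}
Let $H$ be $0$-homogeneous.
We show, by downward induction on the level, that $H\cap P$ has order type less than $\om_1\cdot\om$ for every node $P$.
This is clear at level $n$.

Let $P$ have level less than $n$.
Only finitely many children of $P$ have uncountable intersection with $H$.
If the level of $P$ is assigned, this follows from Lemma \ref{lem.graph}(2).
If it is not, then $P$ has only finitely many children.
By induction, each of these exceptional children meets $H$ in a set of type less than $\om_1\cdot\om$.

The remaining children form finitely many intervals.
On each such interval, the order type of $H$ is a sum of countable ordinals indexed by an ordinal at most $\om_1$, so it is at most $\om_1$.
Therefore the order type of $H\cap P$ is a finite sum of ordinals less than $\om_1\cdot\om$, and is itself less than $\om_1\cdot\om$.
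Taking $P=V$ finishes the proof.
\end{proof}

\section{Main Theorems}\label{sec.main}

\subsection{Upper bounds in ZFC}

\begin{thm}\label{thm.upper}
Let $\kappa$ be a regular uncountable cardinal, let $m_1,\dots,m_k\ge2$, and let $n=n(m_1,\dots,m_k)$.
For $1\le i\le k$, let $G_i$ be a finite $m_i$-colorable graph.
Then
\[
\kappa^{n+1}\ra(\kappa\cdot\om,G_1,\dots,G_k)^2 .
\]
If every $m_i$ is even, then $\kappa^{n}\cdot\om\ra(\kappa\cdot\om,G_1,\dots,G_k)^2$.
\end{thm}

\begin{proof}
Let $s\ge1$ be at least the number of vertices of each $G_i$.
Fix a coloring with no $0$-homogeneous set of type $\kappa\cdot\om$.
It suffices to find a color $i$ and a complete $m_i$-partite graph in color $i$ whose sides have size $s$.

Suppose first that the coloring is defined on $V_0=\kappa^{n+1}$.
Apply Proposition \ref{prop.two} successively to sets of type $\kappa^{n+1},\kappa^n,\dots,\kappa^2$.
For $1\le l\le n$, this gives a color $i_l$, sets $A_l,Z_l\in[V_{l-1}]^s$, and a set $V_l\sse V_{l-1}$ of type $\kappa^{n+1-l}$, such that
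\[
A_l\sse N_{i_l}(Z_l)\qquad\text{and}\qquad V_l\sse N_{i_l}(A_l\cup Z_l).
\]
Since $n>\sum_i(\lfloor m_i/2\rfloor-1)$, some color $i$ occurs at least $\lfloor m_i/2\rfloor$ times among $i_1,\dots,i_n$.
Take the sets $A_l$ and $Z_l$ with $i_l=i$, together with any $s$ vertices of $V_n$.
They are the sides of a complete multipartite graph in color $i$, and there are at least $2\lfloor m_i/2\rfloor+1\ge m_i$ of them.

Now suppose that every $m_i$ is even and the coloring is defined on $\kappa^n\cdot\om$.
Proposition \ref{prop.one} gives a set of $s$ vertices whose common neighborhood in some color contains a set of type $\kappa^n$.
Inside that set, apply Proposition \ref{prop.two} $n-1$ times as above, ending with a set $V^*$ of type $\kappa$.
In all we obtain
\[
1+2(n-1)=1+\sum_{i=1}^k(m_i-2)
\]
sets of size $s$.
Each is joined, in the color of the step which produced it, to the other set from that step (if there is one), to all later sets, and to $V^*$.
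At least $m_i-1$ of them have the same color $i$, for some $i$.
Together with $s$ vertices of $V^*$, they give the required graph.
\end{proof}

\subsection{Exact values under CH}

\begin{thm}\label{thm.main}
Assume {\rm CH}. Let $m_1,\dots,m_k\ge2$ and $n=n(m_1,\dots,m_k)$. Then
\[
r(\om_1\cdot\om,m_1,\dots,m_k)=
\begin{cases}
\om_1^{n}\cdot\om & \text{if every $m_i$ is even},\\
\om_1^{n+1} & \text{otherwise}.
\end{cases}
\]
\end{thm}

\begin{proof}
The upper bounds are Theorem \ref{thm.upper} with $\kappa=\om_1$ and $G_i=K_{m_i}$.
Every ordinal below $\om_1^n\cdot\om$ is at most $\om_1^n\cdot\beta$ for some finite $\beta\ge1$.
Every ordinal below $\om_1^{n+1}$ is at most $\om_1^n\cdot\beta$ for some countable $\beta\ge1$.
So the lower bounds follow from Proposition \ref{prop.lower}.
\end{proof}

Since the upper bounds depend on chromatic numbers and the lower bounds on clique numbers, the same formula holds for many other graphs.

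\begin{cor}
Assume {\rm CH}. For $1\le i\le k$, let $G_i$ be a finite graph whose clique number and chromatic number are both equal to $m_i\ge2$; for instance, $G_i$ may be any finite perfect graph with an edge.
Then
\[
r(\om_1\cdot\om,G_1,\dots,G_k)=r(\om_1\cdot\om,m_1,\dots,m_k).
\]
\end{cor}

\begin{proof}
Theorem \ref{thm.upper} gives the upper bound.
A coloring with no $K_{m_i}$ in color $i$ has no $G_i$ in color $i$, so Proposition \ref{prop.lower} gives the lower bound.
\end{proof}

\begin{rem}
Theorem \ref{thm.main} shows that, for $\kappa=\om_1$ and complete graphs, the bounds in Theorem \ref{thm.upper} are the best that ZFC can prove.
Some hypothesis is needed for the lower bounds.
By Baumgartner's theorem \cite{Baumgartner89} and the finite Ramsey theorem, $\mathrm{MA}_{\aleph_1}$ implies that $r(\om_1\cdot\om,m_1,\dots,m_k)=\om_1\cdot\om$ for all $m_1,\dots,m_k\ge2$.
Hence the value of this Ramsey number is independent of ZFC as soon as some $m_i$ is at least $3$.
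\end{rem}

\end{document}
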